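# Stochastic Cutoff Method without Time-Step Error for Long-range Interacting Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a stochastic cutoff (SCO) method that reproduces the stochastic Landau-Lifshitz-Gilbert (s-LLG) dynamics of classical spins exactly and has no time step. The earlier combination of SCO with time quantified Monte Carlo agrees with s-LLG only when the time step tends to zero. Our method writes the solution of the Fokker-Planck equation as a positive mixture of product densities, generated by a jump process that evaluates at most one bond per jump. At any positive temperature and damping, it gives exact samples of the spin configuration for a class of smooth initial distributions. For any initial configuration, it gives unbiased $\pm1$-valued estimators of all multi-time correlation functions. The expected computational time per unit physical time is $O(N)$ for summable couplings and $O(N\log^3N)$ for dipolar couplings in three dimensions, without translational symmetry. We also prove that the number of bond evaluations is optimal for general couplings.

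*Keywords:* classical spin dynamics; long-range interaction; stochastic cutoff method; exact simulation

## I. Introduction

Atomistic models of magnets contain the dipole-dipole interaction (DDI) between all pairs of spins, often on lattices with large unit cells. Their dynamics at finite temperature is described by the stochastic Landau-Lifshitz-Gilbert (s-LLG) equation [1]. Simulating it is expensive for two reasons: there are $O(N^2)$ bonds, and many time steps are needed to make the discretization error small.

The first difficulty has been studied extensively. In equilibrium, the stochastic cutoff (SCO) method [2–4] and related methods [5] discard most bonds without approximation. Hinokihara, Okuyama, Sasaki, and Miyashita [6] carried SCO over to dynamics by combining it with time quantified Monte Carlo (TQMC) [7]. Their method, TQMC+SCO, costs $O(N\log N)$ per step and has the Fokker-Planck (FP) coefficients of s-LLG in the limit $\Delta t\to0$. Fast multipole [8], random batch [9], and velocity jump [10] methods also make a step cheap. All these dynamical methods keep a time step, so their cost diverges as the tolerated bias goes to zero.

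The second difficulty is the subject of exact simulation. Randomized estimators remove the bias of averages [11], but they are signed and unbounded and do not give samples. The classical exact sampler [12] requires a gradient drift, which excludes precession. The general sampler of Ref. [13] has infinite expected cost. Recently, Blanchet, Jin, and Liu [14] achieved finite expected cost for uniformly elliptic diffusions in $\mathbb R^d$, but their mean number of trials per step contains a factor $(4/3)^{d/2}$. Chen *et al.* [15] obtained a polylogarithmic dependence on the accuracy for Langevin dynamics, with a number of full force evaluations that grows as a power of the dimension. We know of no published method for interacting spins that is both exact and nearly linear in $N$.

Here we construct such a method, which we call event-driven SCO (ESCO). Each spin carries a polynomial probability density instead of a direction. The field of a randomly chosen bond acts on this density together with a fixed fraction of the thermal diffusion. This update is positive and is affine in the field, so averaging over bonds produces no error.

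Several ingredients come from other fields. Brownian motion on a sphere can be simulated through a pure death process [16]. In population genetics, drift is represented by branching of ancestral lines [17,18]. In open quantum systems, local noise allows an interaction to be replaced by measurement and feedback [19]. Spin coherent states and quantum jumps are standard [20]. What we add is a positive representation of precession and damping, the exact many-spin algorithm built on it, and the bounds on its cost.

Section II fixes the model and recalls SCO. Section III introduces the single-spin updates. Sections IV and V give two forms of ESCO and prove that they are exact. Section VI treats the computational time, and Sec. VII discusses the results and their limits. The appendices contain the longer calculations.

## II. SCO method and s-LLG equation

We consider unit vectors $\mathbf s_1,\dots,\mathbf s_N$ with energy and effective fields

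$$
E=-\frac12\sum_{i,j}\mathbf s_i\cdot J_{ij}\mathbf s_j-\sum_i\mathbf H_i\cdot\mathbf s_i,\qquad
\mathbf h_i=\mathbf H_i+\sum_jJ_{ij}\mathbf s_j. \tag{1}
$$

Here $J_{ij}=J_{ji}^{\mathsf T}$ are real $3\times3$ matrices. They include exchange and DDI, and $J_{ii}$ describes uniaxial anisotropy. Higher-order terms are treated at the end of Sec. VI.

Let $\alpha>0$ be the damping constant, $\beta$ the inverse temperature, and $D=\alpha/\beta$ the diffusion constant. We choose the unit of time so that $\gamma_0/(1+\alpha^2)=1$, where $\gamma_0$ is the gyromagnetic ratio. The drift of a spin in a field $\mathbf u$ is

$$
\mathbf b(\mathbf s,\mathbf u)=-\mathbf s\times\mathbf u+\alpha[\mathbf u-(\mathbf u\cdot\mathbf s)\mathbf s].
$$

The generator of s-LLG and the FP equation are

$$
Lg=\sum_i\big[D\Delta_ig+\mathbf b(\mathbf s_i,\mathbf h_i)\cdot\nabla_ig\big],\qquad \partial_tP=L^\dagger P, \tag{2}
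$$

where $\Delta_i$ is the spherical Laplacian. Densities refer to the normalized uniform measure $\mu$. The semigroup $e^{tL}$ preserves positivity, constants, and smoothness. We write $\langle\cdot\rangle$ for s-LLG averages and $\mathbb E$ for averages over runs of an algorithm.

TQMC+SCO keeps a bond with probability $1-p_l$ and, if it is kept, multiplies its force by $1/(1-p_l)$. The mean force is then correct. Its variance, however, acts as additional noise that disappears only as $\Delta t\to0$.

We also sample bonds according to their strength. Choose symmetric weights $w_{ij}\ge\|J_{ij}\|$, where $\|\cdot\|$ is the operator norm, and a positive number

$$
\Lambda\ge\max_i\Big(|\mathbf H_i|+3\sum_jw_{ij}\Big). \tag{3}
$$

We set $\zeta=\alpha-\mathrm i$, $\Omega=|\zeta|\Lambda$, and $D_1=D/4$.

## III. Spin updates without time step

Write $s^a=z^\dagger\sigma_az$, where $z\in\mathbb C^2$ is a unit spinor and $\sigma_a$ are the Pauli matrices. Let $\mathcal H_m$ be the space of homogeneous polynomials $\psi(z_1,z_2)$ of degree $m$. The function $|\psi|^2$ depends only on $\mathbf s$; it is the Husimi function of a spin $m/2$, up to normalization.

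For a unit vector $\mathbf e$ with spinor $z_{\mathbf e}$, put $\ell_{\mathbf e}(z)=z_{\mathbf e}^\dagger z$, so that $|\ell_{\mathbf e}|^2=(1+\mathbf e\cdot\mathbf s)/2$. We also define

$$
S_a\psi=\frac12\sum_{k=1}^2(\sigma_az)_k\,\partial_k\psi,\qquad
\mathcal B^+_{\mathbf u}f=\mathbf b(\mathbf s,\mathbf u)\cdot\nabla f,\qquad
\mathcal B^-_{\mathbf u}f=-\nabla\cdot[\mathbf b(\mathbf s,\mathbf u)f].
$$

Appendix A shows that, for $\psi\in\mathcal H_m$,

$$
\Delta|\psi|^2=2\sum_a|S_a\psi|^2-\frac{m(m+2)}2|\psi|^2=\sum_k|\partial_k\psi|^2-m(m+1)|\psi|^2, \tag{4}
$$

$$
\mathcal B^\pm_{\mathbf u}|\psi|^2=\pm2\,\mathrm{Re}\big(\zeta\,\bar\psi\,\mathbf u\cdot\mathbf S\psi\big)\mp\alpha(m+1\mp1)(\mathbf u\cdot\mathbf s)|\psi|^2. \tag{5}
$$

We use three updates. Each is a linear map $T$ on functions that can be written as

$$
T|\psi|^2=\sum_\nu|K_\nu\psi|^2 \tag{6}
$$

with finitely many linear maps $K_\nu:\mathcal H_m\to\mathcal H_{m'}$.

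**Relaxation** ($m'=m-1\ge0$). Take $T=1+\Delta/[m(m+1)]$. By Eq. (4), the maps are $\partial_k/\sqrt{m(m+1)}$ with $k=1,2$.

**Probe of the component $a$** ($m'=m+1$). There are two outcomes $\xi=\pm1$, with $K_\xi=\ell_{\xi\mathbf e_a}$. The outcome $\xi$ multiplies the function by $T_\xi=(1+\xi s^a)/2$. Therefore

$$
\sum_\xi T_\xi=1,\qquad\sum_\xi\xi\,T_\xi=s^a. \tag{7}
$$

**Kick by a field $\mathbf u$ with $|\mathbf u|\le\Lambda$** ($m'=m+1$). For a rate $R$, take

$$
T^\pm_{\mathbf u}=1+R^{-1}\big(D_1\Delta+\mathcal B^\pm_{\mathbf u}\big). \tag{8}
$$

Completing the square with Eqs. (4) and (5) gives

$$
T^\pm_{\mathbf u}|\psi|^2=\frac{2D_1}R\sum_a\Big|\Big(S_a\pm\frac{\bar\zeta u_a}{2D_1}\Big)\psi\Big|^2+\Big(1-\frac{W^\pm(\mathbf s)}R\Big)|\psi|^2, \tag{9}
$$

where

$$
W^\pm(\mathbf s)=\frac{D_1m(m+2)}2+\frac{|\zeta|^2|\mathbf u|^2}{2D_1}\pm\alpha(m+1\mp1)\,\mathbf u\cdot\mathbf s.
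$$

Since $\alpha(m+2)\Lambda\le D_1(m+2)^2/2+\alpha^2\Lambda^2/(2D_1)$, we have $W^\pm\le R_{m-1}$, with

$$
R_m=D_1(m+3)^2+\Omega^2/D_1. \tag{10}
$$

For $R\ge R_{m-1}$, the factor $1-W^\pm/R$ is thus a nonnegative affine function of $\mathbf e\cdot\mathbf s$. Here $\mathbf e=\mathbf u/|\mathbf u|$, or any unit vector if $\mathbf u=0$. Using $|z_1|^2+|z_2|^2=1$, we obtain Eq. (6) with the eight maps

$$
\sqrt{\frac{2D_1}R}\,z_k\Big(S_a\pm\frac{\bar\zeta u_a}{2D_1}\Big),\qquad
\sqrt{1-\frac{W^\pm(\xi\mathbf e)}R}\;\ell_{\xi\mathbf e}, \tag{11}
$$

where $k=1,2$, $a=1,2,3$, and $\xi=\pm1$.

Relaxation and the probe, summed over its outcomes, preserve both integrals and the constant function. The kick $T^-_{\mathbf u}$ preserves integrals, and $T^+_{\mathbf u}$ preserves the constant function.

## IV. Spin dynamics simulations with ESCO

A state $X$ of the simulation assigns to each site a degree $m_i$ and a polynomial $\psi_i\in\mathcal H_{m_i}$ with $\int|\psi_i|^2d\mu=1$. It represents the density $\Phi_X=\prod_i|\psi_i|^2$.

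To *apply* an update, we choose $\nu$ with probability $\int|K_\nu\psi|^2d\mu$ and replace $\psi$ by the normalized $K_\nu\psi$. These probabilities sum to one when $T$ preserves integrals, and the mean new density is $T|\psi|^2$.

The procedure is as follows.

- **(i)** Give each site $i$ a relaxation clock of rate $(D-D_1)m_i(m_i+1)$ and a bond clock of rate $R_{m_i}$. Advance the time to the next ring of these Poisson clocks.
- **(ii)** If it is the relaxation clock of $i$, apply the relaxation to $\psi_i$.
- **(iii)** If it is the bond clock of $i$, set $R=R_{m_i}$ and select $\mathbf u$ in one of three ways.
  - With probability $w_{ij}/\Lambda$ for each pair $(j,a)$, probe the component $a$ of spin $j$. Given the outcome $\xi$, set $\mathbf u=\xi\Lambda J_{ij}\mathbf e_a/w_{ij}$.
  - With probability $|\mathbf H_i|/\Lambda$, set $\mathbf u=\Lambda\mathbf H_i/|\mathbf H_i|$.
  - Otherwise set $\mathbf u=0$.

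  Then apply the kick $T^-_{\mathbf u}$ to $\psi_i$.
- **(iv)** Repeat from (i) until the final time $t$ is reached.

Equation (3) makes the choice in (iii) well defined, and always $|\mathbf u|\le\Lambda$. If $j=i$, the probe raises the degree by one before the kick, and $R_{m_i}$ is still large enough. Appendix B shows that only finitely many jumps occur in finite time.

**Result 1.** *For every $t\ge0$ and every initial state $X_0$,*

$$
\mathbb E\,\Phi_{X_t}=e^{tL^\dagger}\Phi_{X_0}. \tag{12}
$$

*Drawing each $\mathbf s_i$ independently from the final density $|\psi_i|^2$ therefore gives an exact sample of s-LLG at time $t$.*

To prove this, consider a bond event at $i$. The kick is affine in $\mathbf u$, so Eq. (7) shows that the mean density after the event is

$$
\begin{aligned}
&\Phi_X+\frac1R\Big[D_1\Delta_i\Phi_X+\mathcal B^-_{\mathbf H_i}\Phi_X+\sum_{j,a}\mathcal B^-_{J_{ij}\mathbf e_a}\big(s_j^a\Phi_X\big)\Big]\\
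&\qquad=\Phi_X+\frac1R\Big[D_1\Delta_i\Phi_X-\nabla_i\cdot\big(\mathbf b(\mathbf s_i,\mathbf h_i)\Phi_X\big)\Big].
\end{aligned} \tag{13}
$$

Here $\mathcal B^-$ acts on spin $i$. The term $j=i$ is correct because the probe precedes the kick.

The factor $1/R$ cancels the rate of the clock. The relaxation clocks supply the remaining $(D-D_1)\Delta_i\Phi_X$. The generator $\mathcal G$ of the jump process therefore satisfies

$$
\mathcal G\Phi_X=L^\dagger\Phi_X. \tag{14}
$$

For smooth $g$, put $Y_\tau=\int(e^{(t-\tau)L}g)\,\Phi_{X_\tau}d\mu$. By Eq. (14), the drift due to jumps cancels the explicit time derivative. Hence $Y_\tau$, stopped when the degrees first exceed a given bound, is a martingale. Since $|Y_\tau|\le\max|g|$, the stopping can be removed by bounded convergence. The equality $\mathbb EY_t=Y_0$ for all $g$ is Eq. (12). ∎

By linearity, any mixture of the densities $\Phi_X$ can serve as the initial distribution. An example is a system polarized by a strong field, with independent densities proportional to

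$$
e^{\kappa\,\mathbf e\cdot\mathbf s}=e^{-\kappa}\sum_m\frac{(2\kappa)^m}{m!}|\ell_{\mathbf e}|^{2m}.
$$

Since $\int|\ell_{\mathbf e}|^{2m}d\mu=1/(m+1)$, one takes $\psi\propto\ell_{\mathbf e}^m$, where $m+1$ is Poisson with parameter $2\kappa$, conditioned to be positive.

## V. Arbitrary initial configurations

A sharp initial configuration $\mathbf x=(\mathbf x_1,\dots,\mathbf x_N)$ would require infinite degrees in Sec. IV. We avoid this by generating the degrees backward in time, as is done for ancestral lines [17].

Fix a list of *readouts* $(t_r,j_r,a_r)$, $r=1,\dots,Q$, with $0\le t_1\le\dots\le t_Q\le t$. Each specifies a time, a spin, and a component. Repetitions are allowed.

Give $\mathcal H_m$ the inner product $(\phi,\psi)=(m+1)\int\bar\phi\psi\,d\mu$. The monomials $\binom mk^{1/2}z_1^kz_2^{m-k}$ are then orthonormal. Consequently $\ell_{\mathbf s}^m$ has unit norm, and $(\ell_{\mathbf s}^m,\psi)=\psi(z_{\mathbf s})$. To an operator $\hat A$ on $\bigotimes_i\mathcal H_{m_i}$ we associate the function

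$$
F_{\hat A}(\mathbf s)=(\chi_{\mathbf s},\hat A\chi_{\mathbf s}),\qquad\chi_{\mathbf s}=\bigotimes_i\ell_{\mathbf s_i}^{m_i}.
$$

The identity operator gives $F=1$, and the rank-one operator $\psi\psi^\dagger$ gives $|\psi|^2$. Also, $F_{\hat A}$ determines $\hat A$, whose matrix elements are the coefficients of this bihomogeneous polynomial. Equation (6) extends by linearity to

$$
TF_{\hat A}=F_{\sum_\nu K_\nu\hat AK_\nu^\dagger}. \tag{15}
$$

In particular, $T1=1$ implies $\sum_\nu K_\nu K_\nu^\dagger=1$.

We can therefore *replay* such an update on a unit vector $\psi\in\mathcal H_{m'}$. We choose $\nu$ with probability $\|K_\nu^\dagger\psi\|^2$ and replace $\psi$ by the normalized $K_\nu^\dagger\psi\in\mathcal H_m$.

The procedure is as follows.

- **(i)** Start at time $t$ with all $m_i=0$, and run the clocks of Sec. IV backward to time $0$, following only the degrees. A relaxation lowers $m_i$ by one. A bond event makes the three-way choice, raises $m_i$ by one, and then raises $m_j$ by one if a pair $(j,a)$ was chosen. Passing $t_r$ raises $m_{j_r}$ by one. Record all events, their choices, and their values of $R$.
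- **(ii)** At time $0$, set $\psi_i=\ell_{\mathbf x_i}^{m_i}$.
- **(iii)** Replay the record in order of increasing time. In a bond event, first replay the probe, if there is one, and define $\mathbf u$ as in Sec. IV. Then replay the kick $T^+_{\mathbf u}$.
- **(iv)** When the replay reaches $t_r$, replay the probe of $(j_r,a_r)$ and output its outcome $\xi_r$.

**Result 2.** *For s-LLG started at any configuration $\mathbf x$, the outputs have exactly the distribution*

$$
\mathrm{Prob}(\xi_1,\dots,\xi_Q)=\Big\langle\prod_{r=1}^Q\frac{1+\xi_r\,s_{j_r}^{a_r}(t_r)}2\Big\rangle. \tag{16}
$$

*In particular, $\mathbb E\prod_{r\in I}\xi_r=\big\langle\prod_{r\in I}s_{j_r}^{a_r}(t_r)\big\rangle$ for every subset $I$ of the readouts.*

To prove this, fix the values $\xi_1,\dots,\xi_Q$ and carry an operator $\hat A$ along the backward pass, starting from $\hat A=1$. At each event, replace $\hat A$ by $\sum K\hat AK^\dagger$. For a bond event with a probe, the sum runs over the products $K=K_\xi^{(j)}K_\nu^{(i)}$, where $K_\nu^{(i)}$ belongs to the kick selected by $\xi$. At a readout, keep only the term with the prescribed $\xi_r$. These maps preserve $0\le\hat A\le1$.

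Given the record, a sequence of replay outcomes has probability $\|K_n^\dagger\cdots K_1^\dagger\chi_{\mathbf x}\|^2$, with the maps numbered in order of increasing time. Summing over all outcomes other than the readouts gives $F_{\hat A}(\mathbf x)$, where $\hat A$ is the operator at the end of the backward pass. It remains to average this over records.

By Eqs. (7), (8), and (15), a bond event at $i$ changes $F=F_{\hat A}$ on average by

$$
\frac1R\Big[D_1\Delta_i+\mathcal B^+_{\mathbf H_i}+\sum_{j,a}s_j^a\,\mathcal B^+_{J_{ij}\mathbf e_a}\Big]F
=\frac1R\big[D_1\Delta_i+\mathbf b(\mathbf s_i,\mathbf h_i)\cdot\nabla_i\big]F.
$$

Adding the relaxations, we find that the backward pass has $\mathcal GF=LF$.

Take an interval of backward time $0\le\tau\le\tau_1$ that contains no readout. The process $(e^{(\tau_1-\tau)L}F_{\hat A_\tau})(\mathbf x)$ is a local martingale with values in $[0,1]$, and hence a martingale. The interval thus applies $e^{\tau_1L}$ to the mean of $F$. Each readout multiplies $F$ by $T_{\xi_r}$. The Markov property now gives

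$$
\mathrm{Prob}(\xi_1,\dots,\xi_Q)=\big(e^{t_1L}T_{\xi_1}e^{(t_2-t_1)L}T_{\xi_2}\cdots T_{\xi_Q}1\big)(\mathbf x),
$$

which is Eq. (16). ∎

As an example, consider the mean and variance of the magnetization $\bar s^z(t)=N^{-1}\sum_is_i^z(t)$, which were studied in Ref. [6]. Read out every spin twice at time $t$, and let $\bar\xi$ and $\bar\xi'$ be the two site averages. Then $\mathbb E\bar\xi=\langle\bar s^z\rangle$ and $\mathbb E\bar\xi\bar\xi'=\langle(\bar s^z)^2\rangle$. By Eq. (16), the variance of $\bar\xi$ exceeds that of $\bar s^z$ by at most $1/N$, at all times.

## VI. Computational time

We assign unit cost to real arithmetic, elementary functions, uniform random numbers, the evaluation of one $J_{ij}$, and the random choice in a bond event. Let $q$ be the largest number of readouts of one spin, with $q=0$ in Sec. IV. Put

$$
M=1+q+\frac\Omega D,\qquad V_0=\sum_i(m_i^0+q+3)^2,
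$$

where $m_i^0$ are the starting degrees. These are zero in Sec. V.

**Result 3.** *For both procedures, with a universal constant $C$,*

$$
\begin{aligned}
\mathbb E[\text{operations}]&\le C\,(V_0+NDM^3t),\\
\mathbb E[\text{bond evaluations}]&\le C\,(V_0/M+NDM^2t).
\end{aligned} \tag{17}
$$

The reason is that relaxation lowers a large degree faster than bond events raise it, so the degrees stay of order $M$ on average. Appendix B gives the proof.

For DDI, the random choice can be made without translational symmetry. Suppose that the spins are at least $r_0$ apart and lie in a cube of side $O(N^{1/3}r_0)$. Divide the cube into cells of side $r_0/2$, each of which holds at most one spin. For two cells displaced by the integer vector $\mathbf n$, the weight $w=C_0(1+|\mathbf n|)^{-3}$ bounds the DDI and all bounded finite-range couplings, with $C_0$ independent of $N$.

A single alias table [21] of size $O(N)$ then draws $\mathbf n$ in constant time. If the target cell is empty, we set $\mathbf u=0$. Summing the weights gives $\Lambda=O(\log N)$ for bounded external fields.

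At fixed $\alpha$, $\beta$, and $q$, ESCO therefore needs $O(N\log^3N)$ operations and $O(N\log^2N)$ bond evaluations per unit time. For a dipolar film, or any interaction with a summable weight, $\Lambda=O(1)$ and both counts are $O(N)$.

For general couplings, the number of bond evaluations cannot be reduced even by allowing a small bias.

**Result 4.** *There is a universal $C$ with the following property. Let $0<\alpha\le1$, $\Lambda\ge6D$, $t=10^{-4}/D$, and let $N\ge C(\Lambda/D)^2$ be even. There are weights obeying Eq. (3) and an initial configuration for which the following holds. Suppose that an algorithm learns the couplings only by evaluating individual $J_{ij}$, and outputs $Y_i\in[-1,1]$ with*

$$
\frac1N\sum_i\big|\mathbb EY_i-\langle s_i^y(t)\rangle\big|\le10^{-5}
$$

*whenever $\|J_{ij}\|\le w_{ij}$. Then, for some such couplings, it makes at least $N(\Lambda/D)^2/C$ evaluations on average.*

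Appendix C gives the proof. In this setting, ESCO with $q=1$ has zero bias and makes $O(N(\Lambda/D)^2)$ evaluations by Eq. (17).

Finally, Results 1–3 extend to polynomial energies, such as higher-order anisotropies. Let each $\mathbf h_i$ be a sum of vectors $\mathbf v_l$, each multiplied by at most $p\ge1$ spin components. Assume $\sum_l|\mathbf v_l|\le\Lambda$ at every site. Assume also that $|\mathbf v_l|$, summed over all occurrences of a given spin in all the fields, is at most $p\Lambda$.

A bond event now chooses $l$ with probability $|\mathbf v_l|/\Lambda$ and probes each factor. It kicks with $\Lambda\mathbf v_l/|\mathbf v_l|$ times the product of the outcomes. Take $D_1=D/(2p+2)$, and replace $m+3$ by $m+p+2$ in Eq. (10). Applying Eq. (7) to each factor leaves both exactness proofs unchanged.

In Appendix B, we put $n_i=m_i+q_i+p+2$ and let $p_{ij}$ be the mean number of probes of $j$ in a bond event at $i$. Its row and column sums are at most $p$. The coefficient of the cubic term in Eq. (B1) is then $2(p+1)D_1-2(D-D_1)\le-D/2$. Hence Eq. (17) holds with $C$ depending on $p$.

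## VII. Summary and Discussion

We have shown that a stochastic cutoff of long-range bonds can reproduce s-LLG dynamics exactly, at a finite cost nearly linear in $N$. TQMC+SCO matches the FP coefficients in a limit whose cost diverges. ESCO matches the solution of the FP equation itself, with positive probabilities and no weights. Its number of bond evaluations is optimal for general couplings.

The results have three limits.

First, the operation count grows as $(\Omega/D)^3$ at fixed $Dt$. For the benchmark of Ref. [6], with $\alpha=0.01$ and temperature $0.2J$, this ratio exceeds $9000$. We expect time stepping to be much cheaper there at ordinary accuracy. We have not tested ESCO numerically, and we claim no practical speedup in that regime.

Second, from a sharp initial configuration ESCO returns the readouts of Eq. (16), not the final unit vectors. Exact samples of the vectors require an initial mixture as in Sec. IV.

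Third, Result 4 concerns couplings that are known only through evaluation. It does not exclude gains from the special form of the DDI. The operation count also exceeds the bond count by a factor $M$, and we do not know whether this factor can be removed.

## Appendix A: Derivation of Eqs. (4) and (5)

For nonzero $z$, let $\mathbf s=z^\dagger\boldsymbol\sigma z/z^\dagger z$ and $f(\mathbf s)=|\psi(z)|^2/|z|^{2m}$. Consider the flow $z\mapsto\exp(\tau\zeta\,\mathbf u\cdot\boldsymbol\sigma/2)z$. At $|z|=1$, the Pauli algebra gives

$$
\frac d{d\tau}z^\dagger\boldsymbol\sigma z=\alpha\mathbf u+\mathbf u\times\mathbf s,\qquad
\frac d{d\tau}z^\dagger z=\alpha\,\mathbf u\cdot\mathbf s,\qquad
\frac{d\psi}{d\tau}=\zeta\,\mathbf u\cdot\mathbf S\psi.
$$

The first two relations show that $d\mathbf s/d\tau=\mathbf b(\mathbf s,\mathbf u)$. Differentiating $f$ then gives Eq. (5) for $\mathcal B^+$. The formula for $\mathcal B^-$ follows from $\nabla\cdot\mathbf b=-2\alpha\,\mathbf u\cdot\mathbf s$.

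The flows with $\zeta=-\mathrm i$ and $\mathbf u=\mathbf e_a$ are the rotations about the three axes. The Laplacian is the sum of the second derivatives along them, so

$$
\Delta|\psi|^2=\sum_a\big[2|S_a\psi|^2-2\,\mathrm{Re}(\bar\psi S_a^2\psi)\big].
$$

The Casimir relation $\sum_aS_a^2=m(m+2)/4$ gives the first equality in Eq. (4).

For the second, use $\sum_a(\sigma_a)_{kl}\overline{(\sigma_a)_{k'l'}}=2\delta_{kk'}\delta_{ll'}-\delta_{kl}\delta_{k'l'}$ and $\sum_kz_k\partial_k\psi=m\psi$. At $|z|=1$ they give

$$
\sum_a|S_a\psi|^2=\frac12\sum_k|\partial_k\psi|^2-\frac{m^2}4|\psi|^2,
$$

and substitution completes the proof.

## Appendix B: Bound on the computational time

The degrees follow the same rules in Sec. IV and in the backward pass of Sec. V, independently of the polynomials. Let $q_i$ be the number of readouts of spin $i$ that have not yet been passed. Put

$$
n_i=m_i+q_i+3,\qquad V=\sum_in_i^2.
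$$

Readouts do not change $n_i$, and initially $V\le V_0$. Below, $C$ denotes universal constants.

A relaxation lowers $V$ by $2n_i-1$ and has rate at least $3Dm_i^2/4$. Since $n_i^2-2(q+3)n_i\le m_i^2\le n_i^2$, its contribution to $\mathcal GV$ is at most

$$
-\tfrac32Dn_i^3+(3q+10)Dn_i^2.
$$

A bond event at $i$ has rate at most $Dn_i^2/4+4\Omega^2/D$ and probes $j$ with probability $p_{ij}=3w_{ij}/\Lambda$. It raises $V$ on average by at most $2n_i+4+2\sum_jp_{ij}n_j$. The rows and columns of $p_{ij}$ have sums at most one. With $n_i^2n_j\le(2n_i^3+n_j^3)/3$, this gives

$$
\sum_{i,j}p_{ij}n_i^2n_j\le\sum_in_i^3,\qquad\sum_{i,j}p_{ij}n_j\le\sum_in_i.
$$

The bond events therefore contribute at most $\sum_i(Dn_i^3+Dn_i^2+32\Omega^2n_i/D)$. Altogether,

$$
\mathcal GV\le D\sum_i\Big(-\frac{n_i^3}2+11Mn_i^2+32M^2n_i\Big)\le D\sum_i\Big(-\frac{n_i^3}4+CM^3\Big). \tag{B1}
$$

Stop the process when $V$ first exceeds $v$. The rates are bounded until then, and Dynkin's formula bounds the probability of stopping before $t$ by $(V_0+CNDM^3t)/v$. There is thus no explosion. Letting $v\to\infty$ gives

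$$
\mathbb EV(t)+\frac D4\,\mathbb E\int_0^t\sum_in_i^3\,d\tau\le V_0+CNDM^3t. \tag{B2}
$$

The total event rate is at most $D\sum_i(n_i^2+4M^2)\le CD\sum_i(n_i^3/M+M^2)$. Each event evaluates at most one bond, so Eq. (B2) proves the second line of Eq. (17).

All the maps $K_\nu$ are banded in the monomial basis. An event therefore costs $O(n_i)$, plus $O(n_j)$ if it probes $j$. To select an event, keep the sites in lists by degree, maintain the total rate, and scan the lists upward from degree zero. This also costs $O(n_i)$. The work per unit time is thus at most $CD\sum_i(n_i^3+M^3)$, whose integral is controlled by Eq. (B2).

Each event raises $\sum_in_i$ by at most two. The readouts hence cost at most $C(V_0+q\times\text{number of events})$, which obeys the required bound because $q\le M$.

Preparing $\ell_{\mathbf x_i}^{m_i}$ costs $O(n_i)$. The final density in Sec. IV is at most $m_i+1$, by the Cauchy-Schwarz inequality applied to $(\ell_{\mathbf s}^{m_i},\psi_i)$. Rejection from the uniform distribution then samples it at mean cost $O(n_i^2)$. Both costs are covered by $\mathbb EV(t)$, which proves the first line of Eq. (17). ∎

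## Appendix C: Lower bound on bond evaluations

Split the sites into groups $\mathcal I$ and $\mathcal J$ of size $n=N/2$. The spins start at $\mathbf x_i=\mathbf e_x$ in $\mathcal I$ and at $\mathbf x_j=\mathbf e_z$ in $\mathcal J$. The external fields vanish. The weights are $w=\Lambda/(3n)$ between the groups and zero within them.

Put $\delta=3D/\Lambda\le1/2$. Draw independent uniform signs $\theta_i$ for $i\in\mathcal I$. Given these, draw independent signs $\epsilon_{ij}$ with mean $\delta\theta_i$, and set

$$
J_{ij}=G_{ij}\,\mathbf e_z\mathbf e_z^{\mathsf T},\qquad G_{ij}=w\epsilon_{ij}\qquad(i\in\mathcal I,\ j\in\mathcal J).
$$

In this appendix, $\mathbb E$ also includes these draws.

The conditional mean of $G$ has norm $wn\delta=D$. An $n\times n$ matrix with independent centered entries bounded by $2w$ has mean squared norm $O(w^2n)$ [22]. This is at most $D^2$ when $N\ge C(\Lambda/D)^2$ with $C$ large. Thus $g=\|G\|$ satisfies $\mathbb E(D+g)^2\le9D^2$.

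**The dynamics reveals the signs.** All fields have the form $h_i\mathbf e_z$, and $\sum h_i^2\le ng^2$ in each group. Equation (2) gives

$$
\frac{d\langle\mathbf s_i\rangle}{d\tau}=-2D\langle\mathbf s_i\rangle+\langle\mathbf b\rangle,\qquad|\mathbf b|\le\sqrt2\,|h_i|.
$$

It follows that

$$
\rho(\tau)^2\equiv\frac1n\sum_{i=1}^N\langle|\mathbf s_i(\tau)-\mathbf x_i|^2\rangle\le8\tau(D+g).
$$

For $i\in\mathcal I$ we have $b^y=h_i(s_i^x-\alpha s_i^ys_i^z)$, and hence

$$
|b^y-h_i(0)|\le2|h_i|\,|\mathbf s_i-\mathbf x_i|+|h_i-h_i(0)|.
$$

By the Cauchy-Schwarz inequality, the average of $|d\langle s_i^y\rangle/d\tau-h_i(0)|$ over $\mathcal I$ is at most $3(D+g)\rho$. Integration gives

$$
\frac1n\sum_{i\in\mathcal I}\big|\langle s_i^y(t)\rangle-t\,h_i(0)\big|\le6[(D+g)t]^{3/2}.
$$

The mean of the right side is at most $6(3Dt)^{3/2}$, which is below $Dt/2$ at $Dt=10^{-4}$. Moreover, $\mathbb E\,\theta_ih_i(0)=D$. The assumed accuracy therefore implies

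$$
\frac1n\sum_{i\in\mathcal I}\mathbb E\,\theta_iY_i\ge\frac{Dt}2-2\times10^{-5}=3\times10^{-5}. \tag{C1}
$$

**Learning the signs requires many evaluations.** Let $B_i$ count the distinct entries evaluated in row $i$ of $G$. Compare the laws of the whole computation under $\theta_i=+1$ and $\theta_i=-1$.

Each new entry in that row contributes $\delta\ln[(1+\delta)/(1-\delta)]\le3\delta^2$ to their relative entropy. The other rows contribute nothing. By the chain rule, the relative entropy is at most $3\delta^2\,\mathbb E[B_i\mid\theta_i=1]\le6\delta^2\,\mathbb EB_i$. Pinsker's inequality then gives $\mathbb E\,\theta_iY_i\le\delta\sqrt{3\,\mathbb EB_i}$.

Averaging over $i$ and using Eq. (C1), we obtain

$$
\sum_i\mathbb EB_i\ge3\times10^{-10}\,\frac n{\delta^2}.
$$

This is a universal constant times $N(\Lambda/D)^2$. At least one realization of the couplings attains this average, which proves Result 4. ∎
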